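\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{A short proof of the multidimensional renewal theorem\\ in the non-centered case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\small\it Let $(S_n)_{n\geq0}$ be a random sequence in $\R^d$, $d\geq2$, with nonzero drift. Guibourg and Herv\'e proved that the classical renewal theorem holds for $(S_n)_{n\geq0}$ whenever the characteristic function of $S_n$ has a spectral-type expansion of regularity $m>\max(2,(d-1)/2)$. We deduce their theorem from one elementary Fourier estimate and dominated convergence. The proof also covers the limiting regularity $m=2$ when $d\leq4$.}

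\section{Introduction}

The potential of an $\R^d$-valued random sequence $(S_n)_{n\geq0}$, seen from a point $a\in\R^d$, is the measure
$$U_a(A)=\sum_{n\geq1}\P(S_n-a\in A).$$
Suppose that $d\geq2$ and that the sequence has a drift $\vec m\neq0$. In the non-lattice case, the renewal theorem says that $\tau^{(d-1)/2}U_{\tau\vec m}$ converges to a multiple of Lebesgue measure as $\tau\to+\infty$. Guibourg and Herv\'e \cite[Th.~1]{GH} obtained this conclusion from assumptions on characteristic functions alone, with no independence or Markov property. The purpose of this note is to give a short, self-contained proof of their theorem. The following notation is used throughout:

\smallskip
\noindent -\ $\langle\cdot,\cdot\rangle$, $|\cdot|$ and $L_d$ are the scalar product, Euclidean norm and Lebesgue measure of $\R^d$;\\
-\ $B_R=\{t:|t|<R\}$ and $K_{r,b}=\{t:r<|t|<b\}$;\\
-\ $\hat F(y)=\int_{\R^d}F(t)\,e^{-i\langle t,y\rangle}\,dt$;\\
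-\ $\cH$ is the space of Schwartz functions $h$ such that $\hat h$ has compact support;\\
-\ $\lesssim$ means $\leq$ up to a constant factor independent of the variables $s,\tau,t,u,x,y$.

\medskip
\noindent{\it Independent increments and local limit theorems.}\\[0.1cm]
For i.i.d.\ increments the theorem is due to Ney and Spitzer \cite{NS} in the lattice case, and to Doney \cite{Don} and Stam \cite{Stam} in the non-lattice case. Stam requires a moment of order $\max(2,(d-1)/2)$. The classical method is to sum over $n$ a local limit theorem with a non-uniform remainder. Berger \cite{Ber} treats stable domains of attraction by means of local large deviations. Dussaule \cite{Dus} extends the method of Ney and Spitzer to walks modulated by a finite Markov chain.

\medskip
\noindent{\it Markov random walks and the singular Fourier integral.}\\[0.1cm]
Babillot \cite{Bab}, following Breiman \cite{Bre}, expresses the potential as the Fourier transform of a function with a singularity $1/(1-\lambda(t))$ at the origin, where $\lambda$ is a dominant eigenvalue. The proof in \cite{GH} takes this route. It subtracts a model singularity and controls two singular remainders by an anisotropic dyadic decomposition, with H\"older estimates for quotients on each annulus. The model integral is then evaluated through a second comparison. Under exponential moments one can use the Weierstrass preparation theorem, as Woess does in \cite[(25.15)]{Woe}. Ballu \cite{Bal} recently combined this tool with the dyadic decomposition.

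\medskip
\noindent{\it Continuous time.}\\[0.1cm]
The singularity can also be removed by writing
\begin{equation}\label{poisson}
\frac1{1-\lambda}=\int_0^\infty e^{-s(1-\lambda)}\,ds .
\end{equation}
This is the starting point of Hara's Gaussian lemma \cite{Hara} for centered kernels on $\mathbb Z^d$. Liu and Slade \cite{LS} have extended that lemma to non-centered kernels, and these two papers are the closest to ours in method. Liu and Slade compare the Green function with that of a Brownian motion with drift, and obtain a rate of convergence and uniformity for small drifts. They assume a moment of order greater than $2$ and, for $d\geq4$, an $\ell^p$ bound on the kernel weighted by $|y|^{d-1}$. Their result therefore does not contain the theorem of \cite{GH}.

\medskip
\noindent{\it Contents of this note.}\\[0.1cm]
Section~\ref{sec-main} states and proves the theorem. The reductions in Subsection~\ref{sub-red} are the usual ones \cite{Bre,Bab,GH}, followed by (\ref{poisson}). As in the classical method, we then integrate a local estimate over time. Two observations make this short.

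First, the rescaled exponent in (\ref{poisson}) has real part at least $c|u|^2$ at a point $u$. Its increments on a ball of fixed radius around $u$ have H\"older norm only $O(1+|u|)$. The Banach algebra inequality $\|e^F\|\leq e^{K\|F\|}$ then controls all derivatives at once, including the fractional one (Subsection~\ref{sub-key}).

Second, in the variable $x=(s-\tau)/\sqrt s$, which is the classical Cauchy--Schl\"omilch substitution \cite{CS}, a single integrable function dominates the whole time integral (Subsection~\ref{sub-main}).

Thus there is no dyadic decomposition, no comparison with a model, and no splitting into ranges of time. Section~\ref{sec-app} records some consequences.

\section{The non-centered renewal theorem}\label{sec-main}

Write $m=k+\theta$ with $k$ an integer and $0\leq\theta<1$. For an open set $\cO\subset\R^d$, let $\cC_b^m(\cO)$ be the Banach space of $k$ times continuously differentiable functions $F:\cO\to\C$ for which
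$$\|F\|_{m,\cO}:=\sum_{|\alpha|\leq k}\sup_{\cO}|\partial^\alpha F|+\sum_{|\alpha|=k}\ \sup_{z\neq z'\in\cO}\frac{|\partial^\alpha F(z)-\partial^\alpha F(z')|}{|z-z'|^\theta}<\infty .$$
Let $\cC_c^m$ be the set of compactly supported elements of $\cC_b^m(\R^d)$. The product of an element of $\cC_b^m(\cO)$ and a smooth function compactly supported in $\cO$ is always extended by zero; it then belongs to $\cC^m_c$.

On an open ball $B$, Leibniz's formula and the mean value inequality give a constant $K\geq1$ for which the first inequality below holds. The second follows by summing the exponential series:
\begin{equation}\label{algebra}
\|FG\|_{m,B}\leq K\,\|F\|_{m,B}\,\|G\|_{m,B},\qquad \|e^F\|_{m,B}\leq e^{K\|F\|_{m,B}} .
\end{equation}

Let $d\geq2$, and let $(X_n,S_n)_{n\geq0}$ be any sequence of random variables in $E\times\R^d$, where $E$ is a measurable space. Fix a measurable $f:E\to[0,+\infty)$ with $\E[f(X_n)]<\infty$ for all $n\geq1$, and put
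$$E_n(t):=\E\big[f(X_n)\,e^{i\langle t,S_n\rangle}\big].$$
The following condition, in which $m\geq2$, is that of \cite{GH}.

\medskip
\noindent{\bf Hypothesis $\cR(m)$.} {\it
\begin{enumerate}
\item[(i)] On some ball $B_R$ one has $E_n=\lambda^nL+R_n$ for every $n\geq1$. Here $\lambda,L\in\cC_b^m(B_R)$, $\lambda(0)=1$, and $\sum_{n\geq1}R_n$ converges uniformly on $B_R$ to an element of $\cC_b^m(B_R)$.
\item[(ii)] On every annulus $K_{r,b}$, $0<r<b$, the series $\sum_{n\geq1}E_n$ converges uniformly to an element of $\cC_b^m(K_{r,b})$.
\end{enumerate}}

\begin{theo}\label{main}
Assume $\cR(m)$ with $m\geq2$ and $m>(d-1)/2$. Assume also that $L(0)\neq0$, that $\vec m:=-i\nabla\lambda(0)$ is a nonzero vector of $\R^d$, and that $\Sigma:=-\mathrm{Hess}\,\lambda(0)$ is a real positive-definite matrix. Let $\mathfrak a:[0,+\infty)\to\R^d$ satisfy
\begin{equation}\label{atau}
\mathfrak b(\tau):=\frac{\mathfrak a(\tau)-\tau\vec m}{\sqrt\tau}\longrightarrow\mathfrak A\in\R^d\qquad(\tau\to+\infty).
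\end{equation}
Then the measures
$$V_\tau(A):=(2\pi\tau)^{\frac{d-1}2}\sum_{n\geq1}\E\big[f(X_n)\,1_A(S_n-\mathfrak a(\tau))\big]$$
are finite on compact sets, and $V_\tau(g)\to C\,L_d(g)$ as $\tau\to+\infty$ for every continuous compactly supported function $g$. With $S:=\Sigma^{-1/2}$, the constant is
$$C=L(0)\,\frac{\det S}{|S\vec m|}\,\exp\bigg(\frac{\langle S\vec m,S\mathfrak A\rangle^2-|S\vec m|^2\,|S\mathfrak A|^2}{2\,|S\vec m|^2}\bigg)\in(0,+\infty).$$
\end{theo}

\begin{rem}
Theorem~1 of \cite{GH} is this statement for $m>\max(2,(d-1)/2)$. Condition (\ref{atau}) goes back to Thirion \cite{Thi}. The positivity of $C$ is immediate, since $L(0)=\lim_n\E[f(X_n)]\geq0$.
\end{rem}

\subsection{Reduction to an integral over time}\label{sub-red}

\noindent$\bullet$ {\it Test functions.} It is enough to prove that, for every $h\in\cH$, the series
$$I(a):=(2\pi)^d\sum_{n\geq1}\E\big[f(X_n)\,h(S_n-a)\big]$$
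converges for all $a\in\R^d$, and that
\begin{equation}\label{goal}
\lim_{\tau\to+\infty}\tau^{\frac{d-1}2}\,I(\mathfrak a(\tau))=(2\pi)^{\frac{d+1}2}\,C\,\hat h(0).
\end{equation}
Indeed, let $g$ be continuous and compactly supported. Choose $h_0\in\cH$ which is nonnegative on $\R^d$ and positive on the support of $g$. One may take $h_0=|\hat\zeta(\varepsilon\,\cdot)|^2$, where $\zeta\in\cC_c^\infty$ has integral $1$ and $\varepsilon>0$ is small. The convergence of the series for $h_0$ shows that the measures $h_0V_\tau$ are finite. By (\ref{goal}), applied to $e^{i\langle\xi,\cdot\rangle}h_0\in\cH$ for each $\xi\in\R^d$, their Fourier transforms converge pointwise to that of $Ch_0L_d$. L\'evy's continuity theorem lets us test them against the bounded continuous function $g/h_0$ (zero outside the support of $g$). This gives $V_\tau(g)\to CL_d(g)$.

\medskip
\noindent$\bullet$ {\it The eigenvalue near $0$.} Put $v(t):=1-\lambda(t)$ and $\psi(t):=v(t)+i\langle\vec m,t\rangle$. Taylor's formula gives
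\begin{equation}\label{taylor}
\psi(t)=\tfrac12\langle\Sigma t,t\rangle+o(|t|^2).
\end{equation}
After decreasing $R$, we may therefore assume that, for some $c>0$ and all $t\in B_R$,
\begin{equation}\label{coercive}
L(t)\neq0,\qquad \Re v(t)=\Re\psi(t)\geq c|t|^2,\qquad|\psi(t)|\lesssim|t|^2 .
\end{equation}
For $0<|t|<R$ both $\sum E_n(t)$ and $\sum R_n(t)$ converge. Hence so does $\sum\lambda(t)^n$, and $|\lambda(t)|<1$.

Moreover $1/v$ is integrable on $B_R$. Indeed, (\ref{coercive}) gives $|t|^2\lesssim|v(t)|$ and $|\langle\vec m,t\rangle|\leq|v(t)|+|\psi(t)|\lesssim|v(t)|$. In orthonormal coordinates whose first axis carries $\vec m$, we get $1/|v(t)|\lesssim|t_1|^{-3/4}|t_2|^{-1/2}$.

\medskip
\noindent$\bullet$ {\it Fourier inversion.} Set $\delta:=R/3$. Fix $h\in\cH$ and a smooth function $\chi$, compactly supported in $B_\delta$ and equal to $1$ near $0$. We have
$$(2\pi)^d\,\E\big[f(X_n)\,h(S_n-a)\big]=\int\hat h(t)\,E_n(t)\,e^{-i\langle t,a\rangle}\,dt .$$
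Write $E_n=\chi\lambda^nL+\chi R_n+(1-\chi)E_n$ and sum over $n$. For the first term we use dominated convergence, with $|\sum_{n=1}^N\lambda^n|\leq2/|v|$. For the other two we use the uniform convergence in $\cR(m)$. Thus the series $I(a)$ converges, and
\begin{equation}\label{split}
I(a)=\hat F(a)+J(a),\qquad J(a):=\int\frac{\chi\hat hL\lambda}{v}(t)\,e^{-i\langle t,a\rangle}\,dt,
\end{equation}
where $F:=\chi\hat h\sum_nR_n+(1-\chi)\hat h\sum_nE_n$ belongs to $\cC_c^m$.

\medskip
\noindent$\bullet$ {\it Passage to continuous time.} The function $\phi:=\chi\hat hL\lambda e^v$ belongs to $\cC_c^m$, is supported in $B_\delta$, and satisfies $\phi(0)=L(0)\hat h(0)$. The factor $e^v$ allows time to start at $s=1$: for $0<|t|<R$, the integral $\int_1^Te^{-sv(t)}ds$ is bounded in modulus by $2/|v(t)|$ and tends to $e^{-v(t)}/v(t)$ as $T\to+\infty$. Dominated convergence and Fubini's theorem give
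$$J(a)=\lim_{T\to+\infty}\int_1^T\!\!\int\phi(t)\,e^{-s\psi(t)}\,e^{-i\langle t,\,a-s\vec m\rangle}\,dt\,ds .$$
With $t=u/\sqrt s$, this becomes
\begin{equation}\label{time}
J(a)=\int_1^\infty s^{-d/2}\,\hat g_s\Big(\frac{a-s\vec m}{\sqrt s}\Big)\,ds,\qquad\text{where}\quad g_s(u):=\phi\Big(\frac u{\sqrt s}\Big)\,e^{-s\psi(u/\sqrt s)} .
\end{equation}
Here $g_s(u)=0$ for $|u|\geq\delta\sqrt s$. Proposition~\ref{key} below shows that the integral converges absolutely.

\subsection{The error term $\hat F(a)$}

We recall the textbook link between regularity and Fourier decay, with its proof.

\begin{lem}\label{decay}
Let $B$ be an open ball. There is a constant $M=M(B,m)$ such that every $G\in\cC_c^m$ supported in $B$ satisfies $|\hat G(y)|\leq M\,\|G\|_{m,B}\,(1+|y|)^{-m}$ for all $y\in\R^d$.
\end{lem}

\begin{proof}
Since $B$ is convex and contains the support of $G$, we have $\|G\|_{m,\R^d}=\|G\|_{m,B}$. The bound is clear for $|y|\leq1$. Otherwise choose $j$ with $|y_j|\geq|y|/\sqrt d$, and put $z:=\pi y/|y|^2$, so that $e^{i\langle z,y\rangle}=-1$. After $k$ integrations by parts,
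$$2\,|y_j|^k\,|\hat G(y)|=\Big|\int\big(\partial_j^kG(t)-\partial_j^kG(t+z)\big)\,e^{-i\langle t,y\rangle}\,dt\Big|\leq2\,L_d(B)\,\|G\|_{m,B}\,\Big(\frac\pi{|y|}\Big)^{\theta}.\qedhere$$
\end{proof}

Since $|\mathfrak a(\tau)|\sim\tau|\vec m|$ and $m>(d-1)/2$, the lemma gives
\begin{equation}\label{error}
\lim_{\tau\to+\infty}\tau^{\frac{d-1}2}\,\hat F(\mathfrak a(\tau))=0.
\end{equation}

\subsection{A uniform estimate for $\hat g_s$}\label{sub-key}

\begin{pro}\label{key}
We have $|\hat g_s(y)|\lesssim(1+|y|)^{-m}$ for all $s\geq1$ and $y\in\R^d$. Moreover, as $s\to+\infty$, $\hat g_s(y)$ converges uniformly in $y$ to
$$\gamma(y):=(2\pi)^{d/2}\,\phi(0)\,(\det S)\,e^{-|Sy|^2/2}.$$
\end{pro}

\begin{proof}
By (\ref{taylor}), $g_s(u)$ tends pointwise to $\phi(0)e^{-\langle\Sigma u,u\rangle/2}$, whose Fourier transform is $\gamma$. By (\ref{coercive}), $|g_s(u)|\lesssim e^{-c|u|^2}$. So the convergence holds in $L^1$, which proves the second assertion.

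For the first assertion, put $B:=B_\delta$. We claim that there is a constant $M$ such that
\begin{equation}\label{local}
\|g_s(u+\cdot)\|_{m,B}\lesssim e^{-c|u|^2+M|u|}\qquad(s\geq1,\ u\in\R^d).
\end{equation}
If $|u|\geq2\delta\sqrt s$, then $g_s$ vanishes on $u+B$ and there is nothing to prove. Otherwise $u+B$ lies in the ball $B_{R\sqrt s}$, on which $\psi_s:=s\,\psi(\cdot/\sqrt s)$ is defined. We have
$$\partial^\alpha\psi_s=s^{1-|\alpha|/2}\,(\partial^\alpha\psi)(\cdot/\sqrt s).$$
So the derivatives of $\psi_s$ of orders $2,\dots,k$, and the $\theta$-H\"older constants of those of order $k$, are bounded on $B_{R\sqrt s}$ uniformly in $s\geq1$. Since $\nabla\psi_s(0)=0$, it follows that $|\nabla\psi_s|\lesssim1+|u|$ on $u+B$. Hence the increment $\Delta(z):=\psi_s(u+z)-\psi_s(u)$ satisfies
$$\|\Delta\|_{m,B}\lesssim1+|u| .$$
Now factorize, for $z\in B$,
$$g_s(u+z)=e^{-\psi_s(u)}\cdot\phi\Big(\frac{u+z}{\sqrt s}\Big)\cdot e^{-\Delta(z)} .$$
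The first factor does not depend on $z$, and its modulus is at most $e^{-c|u|^2}$ by (\ref{coercive}). The second has norm at most $\|\phi\|_{m,\R^d}$, because $s\geq1$. By (\ref{algebra}), the third has norm at most $e^{M(1+|u|)}$ for some constant $M$. This proves (\ref{local}).

Finally, fix a smooth function $\eta$, compactly supported in $B$, with $\int\eta=1$. By Fubini's theorem,
$$\hat g_s(y)=\int e^{-i\langle u,y\rangle}\Big(\int\eta(z)\,g_s(u+z)\,e^{-i\langle z,y\rangle}\,dz\Big)\,du .$$
By Lemma~\ref{decay}, (\ref{algebra}) and (\ref{local}), the modulus of the inner integral is $\lesssim(1+|y|)^{-m}e^{-c|u|^2+M|u|}$. It remains to integrate in $u$.
\end{proof}

\subsection{The main term $J(a)$}\label{sub-main}

Take $a=\mathfrak a(\tau)$ in (\ref{time}), with $\tau$ large enough for $|\mathfrak b(\tau)|\leq|\mathfrak A|+1$. The map
$$s\longmapsto x:=\frac{s-\tau}{\sqrt s}$$
is an increasing bijection from $[1,+\infty)$ onto $[1-\tau,+\infty)$. We regard $s$ and $r:=\tau/s$ as functions of $(x,\tau)$. Since $dx=\frac{1+r}{2\sqrt s}\,ds$, we obtain
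\begin{equation}\label{subst}
\tau^{\frac{d-1}2}J(\mathfrak a(\tau))=\int_{1-\tau}^{\infty}\frac{2\,r^{(d-1)/2}}{1+r}\;\hat g_s(y)\,dx,\qquad\text{where}\quad y:=\sqrt r\,\mathfrak b(\tau)-x\vec m .
\end{equation}
Since $s\geq1$, we have
\begin{equation}\label{r}
r=1-\frac x{\sqrt s}\leq1+|x| .
\end{equation}

\medskip
\noindent$\bullet$ {\it Domination.} By (\ref{r}), $|y|\geq|x|\,|\vec m|-(|\mathfrak A|+1)\sqrt{1+|x|}$. As $\vec m\neq0$, this implies $1+|x|\lesssim1+|y|$. Put $\kappa:=\max(1,(d-1)/2)$. Again by (\ref{r}),
$$\frac{r^{(d-1)/2}}{1+r}\leq(1+r)^{\kappa-1}\leq(2+|x|)^{\kappa-1}.$$
By Proposition~\ref{key}, the modulus of the integrand in (\ref{subst}) is therefore $\lesssim(1+|x|)^{\kappa-1-m}$. This function is integrable on $\R$ because $m>\kappa$.

\medskip
\noindent$\bullet$ {\it The limit.} Fix $x\in\R$ and let $\tau\to+\infty$. By (\ref{r}), $s=\tau/r\geq\tau/(1+|x|)\to+\infty$, and hence $r=1-x/\sqrt s\to1$. By Proposition~\ref{key}, the integrand in (\ref{subst}) tends to $\gamma(\mathfrak A-x\vec m)$. Dominated convergence gives
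$$\lim_{\tau\to+\infty}\tau^{\frac{d-1}2}J(\mathfrak a(\tau))=(2\pi)^{d/2}\,L(0)\,\hat h(0)\,(\det S)\int_\R e^{-|S\mathfrak A-xS\vec m|^2/2}\,dx=(2\pi)^{\frac{d+1}2}\,C\,\hat h(0),$$
where the last equality follows by completing the square in $x$. Together with (\ref{split}) and (\ref{error}), this is (\ref{goal}). Theorem~\ref{main} is proved.\qed

\begin{rem}
Using $e^{-s(1-\lambda)}$ instead of $\lambda^n$ makes the bound (\ref{coercive}) an immediate consequence of the assumption on $\Sigma$. A Gaussian bound for $|\lambda|^n$ would call for the positive-definiteness of $\Sigma-\vec m\,\vec m^*$, where $^*$ denotes transposition, and this is not among the stated hypotheses.
\end{rem}

\section{Consequences for random walks and Markov chains}\label{sec-app}

Guibourg and Herv\'e \cite[Cor.~1]{GH} treat additive functionals of $\rho$-mixing chains, $V$-geometrically ergodic chains and contractive Lipschitz iterative models. They do so by checking the hypotheses of Theorem~\ref{main} with a spectral method. That verification is independent of how the theorem is proved, so Section~\ref{sec-main} can replace the Fourier analysis in those applications.

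The extra case $m=2$ is already useful for independent increments.

\begin{cor}
Let $S_n=Y_1+\dots+Y_n$, where the $Y_j$ are i.i.d.\ in $\R^d$, $d\geq2$. Assume that $\E[Y_1]\neq0$, that $|\E[e^{i\langle t,Y_1\rangle}]|<1$ for all $t\neq0$, and that $\E[|Y_1|^m]<\infty$ for some $m\geq2$ with $m>(d-1)/2$. Then the conclusion of Theorem~\ref{main} holds with $f=1$, $L(0)=1$, $\vec m=\E[Y_1]$ and $\Sigma=\E[Y_1Y_1^*]$.
\end{cor}

\begin{proof}
By the moment condition, $\lambda(t):=\E[e^{i\langle t,Y_1\rangle}]$ belongs to $\cC_b^m(\R^d)$. Condition (i) of $\cR(m)$ holds with $L=1$ and $R_n=0$. Condition (ii) holds because $\sup|\lambda|<1$ on every closed annulus, where the series thus converges uniformly to $\lambda/(1-\lambda)$. Finally, if $\langle\Sigma t,t\rangle=0$, then $\langle t,Y_1\rangle=0$ almost surely, so $\lambda(t)=1$ and $t=0$.
\end{proof}

For $d\leq4$ this recovers Stam's theorem under his assumption of finite variance. For $d\geq5$ Stam also allows the endpoint $m=(d-1)/2$, which is covered neither in \cite{GH} nor here.

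\begin{thebibliography}{99}

\bibitem{CS} {\sc Amdeberhan T., Glasser M.~L., Jones M.~C., Moll V.~H., Posey R., Varela D.} {\em The Cauchy--Schl\"omilch transformation.} arXiv:1004.2445 (2010).

\bibitem{Bab} {\sc Babillot M.} {\em Th\'eorie du renouvellement pour des cha\^{\i}nes semi-markoviennes transientes.} Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 24} (1988), 507--569.

\bibitem{Bal} {\sc Ballu T.} {\em Asymptotics of Green functions for Markov-additive processes: an approach via dyadic splitting of integrals.} arXiv:2407.10685 (2024).

\bibitem{Ber} {\sc Berger Q.} {\em Strong renewal theorems and local large deviations for multivariate random walks and renewals.} arXiv:1807.03575 (2018).

\bibitem{Bre} {\sc Breiman L.} {\em Probability.} Classics in Applied Mathematics, SIAM.

\bibitem{Don} {\sc Doney R.~A.} {\em An analogue of the renewal theorem in higher dimensions.} Proc. London Math. Soc. (3) {\bf 16} (1966), 669--684.

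\bibitem{Dus} {\sc Dussaule M.} {\em The Martin boundary of a free product of abelian groups.} Ann. Inst. Fourier {\bf 70} (2020).

\bibitem{GH} {\sc Guibourg D., Herv\'e L.} {\em Multidimensional renewal theory in the non-centered case. Application to strongly ergodic Markov chains.} arXiv:1110.3603 (2011).

\bibitem{Hara} {\sc Hara T.} {\em Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals.} Ann. Probab. {\bf 36} (2008), 530--593.

\bibitem{LS} {\sc Liu Y., Slade G.} {\em Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation.} arXiv:2605.15545 (2026).

\bibitem{NS} {\sc Ney P., Spitzer F.} {\em The Martin boundary for random walk.} Trans. Amer. Math. Soc. {\bf 121} (1966), 116--132.

\bibitem{Stam} {\sc Stam A.~J.} {\em Renewal theory in $r$ dimensions (I).} Compositio Math. {\bf 21} (1969), 383--399.

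\bibitem{Thi} {\sc Thirion X.} {\em Propri\'et\'es de m\'elange du flot des chambres de Weyl des groupes de Ping-Pong.} Bull. Soc. Math. France {\bf 137} (2009), 387--421.

\bibitem{Woe} {\sc Woess W.} {\em Random walks on infinite graphs and groups.} Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
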